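\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Large\textbf{Toric varieties: How well separable states approximate every state of a multipartite quantum system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separable pure states of a multipartite system form a projective toric variety. We make this description quantitative. If the variety has dimension $n$ and the Hilbert space has dimension $D$, then every pure state has squared overlap larger than $(n+1)/(eD)$ with a point of the variety, and some state has no squared overlap larger than $60\,n\ln(160n)/D$. This holds for any number of subsystems of any dimensions, distinguishable or bosonic. For $m$ qubits it raises the known bound $\frac{32}{9}2^{-m}$ to $\frac{m+1}{e}2^{-m}$ and answers a question of Aubrun and Szarek. It follows that the largest geometric measure, relative entropy of entanglement and logarithmic robustness of $m$ qubits are $m-\log_2m+O(\log\log m)$. We also determine, up to an absolute constant factor, the smallest $L^k$ norm of the squared overlap for every $k\le n$.
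\end{abstract}

\section{Introduction}

Algebraic geometry has become a standard language for multipartite entanglement \cite{BH,Miyake}. Heydari \cite{Heydari} described the separable pure states of $m$ qubits as the projective toric variety $\X$ of the $m$-cube, embedded in the projective space of all pure states, and proposed to measure entanglement by the norm of the polynomials that define it. This description says which states lie on $\X$. It does not say how far from $\X$ the other states can be. In this paper we show that the vertices of the polytope, the affine charts and the torus action also give a nearly sharp answer to this question, for general systems as well as for qubits.

Let $\Lambda(\psi)$ be the largest squared overlap of a state $\psi$ with a point of $\X$, so that $-\log_2\Lambda(\psi)$ is the geometric measure of entanglement \cite{Shimony,WG}. Let $\lambda$ be the minimum of $\Lambda$ over all pure states, and let $D$ be the dimension of the Hilbert space. For distinguishable subsystems of dimensions $N_j$, the standard lower bound is $D\lambda\ge\max_jN_j$, see \cite{Jung,LNSU}. For $m\ge3$ qubits, the exact three-qubit value \cite{CXZ} improves it to $2^m\lambda\ge32/9$ \cite{DFLW}. This is attained for four qubits \cite{DFLW,PG}, and to our knowledge it has remained the best bound for large $m$. In the other direction, random states are highly entangled \cite{GFE,AS}, and Dartois and McKenna \cite{DM1} proved $2^m\lambda\le(1+o(1))\,m\ln m$. Aubrun and Szarek \cite[Section 8.5]{AS} asked whether $2^m\lambda$ stays bounded, as its analogue over the real numbers does.

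There is a similar gap for $p\ge3$ bosons with $N$ levels. Kozhasov and Tonelli-Cueto \cite{KT} proved $\max\{1,DN^{1-p}\}\le D\lambda\le100N\ln p$, see also \cite{FK,DM2}. The polynomials of Ryll and Wojtaszczyk \cite{RW} give an upper bound that is independent of $p$ but exponential in $N$.

Our main result is that for all these systems
\begin{equation}\label{intro}
\frac{n+1}{e}<D\lambda\le60\,n\ln(160n),\qquad n=\dim\X .
\end{equation}
Thus $\lambda$ is, up to a factor of order $\ln n$, the dimension of the polytope divided by its number of lattice points. For qubits $n=m$, so the question of Aubrun and Szarek has a negative answer. The lower bound is the main contribution. The point of the upper bound is that it depends on $n$ alone; for qubits the constant in \cite{DM1} is better. We do not remove the logarithm in (\ref{intro}), but we obtain bounds of matching order for all moments of the overlap up to the $n$th.

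Section \ref{cpv} recalls the varieties and measures that we need. Section \ref{toric} proves estimates on the charts of the toric variety. In section \ref{tvqs} we apply them to pure and mixed states, and then discuss two, three and many subsystems.

\section{Multi-projective variety and entanglement}\label{cpv}

This section fixes the notation and collects known facts. Inner products are linear in the second argument.

\subsection{Segre--Veronese variety}

Consider $m$ groups of particles, where group $j$ consists of $p_j\ge1$ bosons with $N_j=n_j+1\ge2$ levels. We put
\begin{equation}
\HH=\bigotimes_{j=1}^m\Sym^{p_j}(\C^{N_j}),\qquad D=\dim\HH,\qquad n=\sum_jn_j,\qquad p=\sum_jp_j .
\end{equation}
The inner product is that of the full tensor product of the $p$ particles. Distinguishable subsystems correspond to $p_1=\dots=p_m=1$. A single particle has no entanglement, so we assume $p\ge2$. The separable pure states are the vectors
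\begin{equation}\label{prod}
\phi=x_1^{\otimes p_1}\otimes\cdots\otimes x_m^{\otimes p_m},\qquad x_j\in\C^{N_j},\quad\|x_j\|=1 .
\end{equation}
Up to phase they form the Segre--Veronese variety $\X\cong\mathbb{CP}^{n_1}\times\cdots\times\mathbb{CP}^{n_m}$, of dimension $n$. A density operator is separable if it is a mixture of such states.

The group $G=U(N_1)\times\cdots\times U(N_m)$ acts transitively on $\X$, and we let $\mu$ be the invariant probability measure on $\X$. The action on $\HH$ is irreducible. Hence Schur's lemma gives, for the Haar probability measure,
\begin{equation}\label{schur}
\int_G|\ip{\psi}{g\chi}|^2\,dg=\frac{\|\psi\|^2\|\chi\|^2}{D},\qquad\psi,\chi\in\HH .
\end{equation}

\subsection{Measures of entanglement}

For $\psi\in\HH$ we define
\begin{equation}
\Lambda(\psi)=\max_{\phi\in\X}|\ip{\psi}{\phi}|^2,\qquad\lambda=\min_{\|\psi\|=1}\Lambda(\psi).
\end{equation}
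The function $\Lambda$ is $G$-invariant. Its square root is the injective, or spectral, norm of the tensor $\psi$, and $\sqrt\lambda$ is the best rank-one approximation ratio of \cite{LNSU,KT}.

For a unit vector $\psi$, the Husimi function $Q_\psi(\phi)=D|\ip{\psi}{\phi}|^2$ has mean $1$ on $\X$ by (\ref{schur}). We write $\|Q_\psi\|_k$ for its norm in $L^k(\mu)$, so that $\|Q_\psi\|_\infty=D\Lambda(\psi)$. Its moments are also used to quantify entanglement \cite{Sugita,MZ}.

These moments can be read off from the ideal of $\X$. A form of degree $k$ on $\HH$ can be written as $q(\psi)=\ip{T}{\psi^{\otimes k}}$ with $T\in\Sym^k\HH$, and we give it the norm $\|T\|$. Let $q_1,q_2,\dots$ be an orthonormal basis of the forms of degree $k$ that vanish on $\X$, and put $C_k(\psi)^2=\sum_i|q_i(\psi)|^2$. For qubits, $C_2$ is a $G$-invariant version of the concurrence in \cite{Heydari}. The form $q$ vanishes on $\X$ exactly when $T$ is orthogonal to the span of the vectors $\phi^{\otimes k}$, $\phi\in\X$. This span is the irreducible representation $\bigotimes_j\Sym^{kp_j}(\C^{N_j})$. If $D_k$ is its dimension, then the projection onto it is $D_k\int(\ket{\phi}\bra{\phi})^{\otimes k}d\mu$, by Schur's lemma. Therefore
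\begin{equation}\label{ideal}
1-C_k(\psi)^2=\frac{D_k}{D^k}\,\|Q_\psi\|_k^k .
\end{equation}

\section{Toric geometry of separable states}\label{toric}

We first recall the polytope of $\X$, for which \cite{Fulton} is a general reference. Then we prove an inequality on an affine chart, and finally we use it to replace $\X$ by a finite set.

\subsection{Lattice polytope}

Let $\Delta_r=\mathrm{conv}\{0,e_1,\dots,e_r\}$ be the standard simplex, and let
\begin{equation}
P=p_1\Delta_{n_1}\times\cdots\times p_m\Delta_{n_m}\subset\mathbb{R}^n .
\end{equation}
A lattice point $\kappa=(\kappa_{j,a})$ of $P$ labels the normalized symmetric state $\ket{\kappa}$ in which $\kappa_{j,a}$ particles of group $j$ occupy the level $a\in\{1,\dots,n_j\}$ and the others occupy the level $0$. These states form an orthonormal basis of $\HH$. In particular
\begin{equation}\label{deg}
D=\prod_j\binom{p_j+n_j}{n_j}\ \ge\ \prod_j\frac{p_j^{n_j}}{n_j!}=\vol P,\qquad\deg\X=n!\,\vol P\le n!\,D .
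\end{equation}
For $w=(w_1,\dots,w_m)\in\C^n$ with $w_j\in\C^{n_j}$, we set
\begin{equation}\label{chart}
\Phi(w)=\bigotimes_{j=1}^m\Big(\ket{0}+\frac{1}{\sqrt{p_j}}\sum_{a=1}^{n_j}w_{j,a}\ket{a}\Big)^{\otimes p_j}
=\sum_{\kappa\in P\cap\mathbb{Z}^n}c_\kappa\,w^\kappa\ket{\kappa},
\end{equation}
where the $c_\kappa$ are positive constants. The torus $(\C^\times)^n$ is dense in $\prod_j\mathbb{CP}^{n_j}$. So $\X$ is the closure of its image under the monomial map (\ref{chart}), that is, the projective toric variety of $P$. For qubits $P$ is the cube, all $c_\kappa$ equal $1$, and this is the construction of \cite{Heydari}.

\subsection{Affine chart and torus action}

The map $\Phi$ parametrizes the affine chart at the vertex $0$ of $P$. Let $\eta_0$ be the basis state of this vertex. Let $\eta_{j,a}$ be the $n$ basis states of the neighbouring lattice points, in which one particle of group $j$ is raised to the level $a$. The coefficient of $w_{j,a}$ in (\ref{chart}) is $p_j^{-1/2}$ times a sum of $p_j$ orthonormal vectors, and so it equals $\eta_{j,a}$. Hence
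\begin{equation}\label{expand}
\Phi(w)=\eta_0+\sum_{j,a}w_{j,a}\,\eta_{j,a}+(\text{terms of degree }2,\dots,p).
\end{equation}
The inequality of arithmetic and geometric means with weights $p_j/p$ gives
\begin{equation}\label{norm}
\|\Phi(w)\|^2=\prod_j\Big(1+\frac{\|w_j\|^2}{p_j}\Big)^{p_j}\le\gamma(\|w\|^2),\qquad\gamma(t):=\Big(1+\frac tp\Big)^p\le e^t .
\end{equation}
We write $\widehat\Phi(w)=\Phi(w)/\|\Phi(w)\|\in\X$.

We have no control over the terms of higher degree in (\ref{expand}). However, on average over the circle $w\mapsto e^{i\theta}w$ of the torus they cannot cancel the lower terms. This is a Cauchy estimate, of the kind used to bound derivatives of polynomials on complex normed spaces \cite{Harris}. Amplitudes with one excitation are also used in \cite{Bakshi} to improve a product approximation locally.

\begin{lemma}\label{lem:vertex}
Let $\psi\in\HH$ and $t\ge0$. Let $u\in\C^n$ be a unit vector, and write $h(\zeta)=\ip{\psi}{\Phi(\zeta u)}=\sum_{l=0}^ph_l\zeta^l$. Then
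\begin{equation}\label{circle}
\frac{1}{\gamma(t)}\sum_{l=0}^p|h_l|^2t^l\le\frac1{2\pi}\int_0^{2\pi}|\ip{\psi}{\widehat\Phi(\sqrt t\,e^{i\theta}u)}|^2\,d\theta\le\Lambda(\psi).
\end{equation}
Moreover, for every $g\in G$,
\begin{equation}\label{vertex}
|\ip{\psi}{g\eta_0}|^2+t\sum_{j,a}|\ip{\psi}{g\eta_{j,a}}|^2\le\gamma(t)\,\Lambda(\psi).
\end{equation}
\end{lemma}

\begin{proof}
By Parseval's identity, $\sum_l|h_l|^2t^l$ is the mean of $|h|^2$ on the circle $|\zeta|=\sqrt t$. Together with (\ref{norm}) this gives the first inequality in (\ref{circle}). The second holds by the definition of $\Lambda$.

Since $\Lambda$ is $G$-invariant, it suffices to prove (\ref{vertex}) for $g=1$. Let $\beta=(\sum_{j,a}|\ip{\psi}{\eta_{j,a}}|^2)^{1/2}$. Choose $u_{j,a}=\overline{\ip{\psi}{\eta_{j,a}}}/\beta$, or any unit vector $u$ if $\beta=0$. By (\ref{expand}) we have $h_0=\ip{\psi}{\eta_0}$ and $h_1=\beta$. Now drop the terms with $l\ge2$ in (\ref{circle}).
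\end{proof}

We call (\ref{vertex}) the vertex inequality.

\subsection{Covering of the projective toric variety}

The same lemma shows that $\Lambda$ is determined, up to a constant factor, by a finite set whose size is controlled by the volume of $P$.

\begin{lemma}\label{lem:net}
There are points $\phi_1,\dots,\phi_S\in\X$, with $D\le S\le40^n\deg\X$, such that
\begin{equation}\label{net}
\Lambda(\psi)\le4\max_i|\ip{\psi}{\phi_i}|^2\qquad\text{for all }\psi\in\HH .
\end{equation}
\end{lemma}

\begin{proof}
For $\phi,\phi'\in\X$ with factors $x_j,x_j'$ as in (\ref{prod}), put
\[
\delta(\phi,\phi')^2=\sum_jp_js_j,\qquad s_j=1-|\ip{x_j}{x_j'}|^2 .
\]
This is a $G$-invariant metric, because $2s_j$ is the squared Hilbert--Schmidt distance between the projections onto $x_j$ and $x'_j$. If $\phi$ is fixed and $\phi'$ has law $\mu$, then the $s_j$ are independent with densities $n_js^{n_j-1}$ on $[0,1]$. By Dirichlet's integral, a ball of radius $r\le1$ has measure
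\[
\int_{\sum_jp_js_j\le r^2}\prod_jn_js_j^{n_j-1}\,ds=\frac{r^{2n}}{n!}\prod_j\frac{n_j!}{p_j^{n_j}}=\frac{r^{2n}}{\deg\X}.
\]
Let $\phi_1,\dots,\phi_S$ be a maximal set with mutual distances greater than $1/\sqrt{10}$. The balls of radius $1/\sqrt{40}$ around these points are disjoint, so $S\le40^n\deg\X$. By maximality, every point of $\X$ is within $1/\sqrt{10}$ of some $\phi_i$.

For (\ref{net}) it is therefore enough to show that $|\ip{\psi}{\phi'}|^2\ge\Lambda(\psi)/4$ whenever $\delta(\phi,\phi')^2\le1/10$ and $\phi$ attains $\Lambda(\psi)$. By invariance we may take $\phi=\eta_0$. Then every $s_j\le1/10$, and up to phase $\phi'=\widehat\Phi(w)$ with
\[
\|w\|^2=\sum_j\frac{p_js_j}{1-s_j}\le\frac19 .
\]
Write $w=ru$ with $\|u\|=1$ and $0\le r\le1/3$, and let $h$ be as in Lemma \ref{lem:vertex}. Here $|h_0|^2=\Lambda(\psi)$, so (\ref{circle}) with $t=1$ gives $\sum_{l\ge1}|h_l|^2\le(e-1)\Lambda(\psi)$. By the Cauchy--Schwarz inequality,
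\[
|h(r)-h_0|^2\le(e-1)\Lambda(\psi)\frac{r^2}{1-r^2}\le\frac{e-1}{8}\Lambda(\psi).
\]
Using (\ref{norm}), we obtain
\[
|\ip{\psi}{\phi'}|^2\ge e^{-1/9}\Big(1-\sqrt{\tfrac{e-1}{8}}\Big)^2\Lambda(\psi)\ge\tfrac89(0.536)^2\Lambda(\psi)\ge\tfrac14\Lambda(\psi).
\]
Finally, a vector orthogonal to all $\phi_i$ has $\Lambda=0$ by (\ref{net}), and so it vanishes by (\ref{schur}). Thus the $\phi_i$ span $\HH$, and $S\ge D$.
\end{proof}

\section{Toric variety and maximal entanglement}\label{tvqs}

We now apply these estimates to quantum systems. We begin with a general system, and treat the largest overlap, the distribution of the overlap and mixed states. Then we specialize to two, three and many subsystems.

The lower bound comes from averaging the vertex inequality. For the upper bound we follow the volume argument of Gluskin \cite{Gluskin}. It rests on \v{S}id\'ak's inequality \cite{Sidak}: for jointly Gaussian centred real variables $Y_i$, the probability that all $|Y_i|\le\tau$ is at least $\prod_i\Pr(|Y_i|\le\tau)$.

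\begin{theorem}\label{thm:main}
Let $K(n,p)=n\big(\frac{np-n}{np-1}\big)^{p-1}$. Then $K(n,p)\ge n(1-1/p)^{p-1}$, and
\begin{equation}\label{main}
\frac{n+1}{e}<K(n,p)\le D\lambda\le60\ln\frac{4\cdot40^n\deg\X}{D}\le60\,n\ln(160n).
\end{equation}
\end{theorem}

\begin{proof}
The first claim follows from $np-1\le np$. Let $\psi$ be a unit vector, and integrate (\ref{vertex}) over $G$. By (\ref{schur}), each of the $n+1$ squared overlaps has mean $1/D$. Hence
\begin{equation}\label{avg}
D\Lambda(\psi)\ge\frac{1+nt}{(1+t/p)^p}\qquad\text{for all }t\ge0 .
\end{equation}
The derivative of the right side has the sign of $n-1-nt(1-1/p)$. So its maximum is at $t=p(n-1)/(n(p-1))$, where it equals $K(n,p)$. Its value at $t=1$ already exceeds $(n+1)/e$. This proves the first two inequalities in (\ref{main}).

For the third, take the points of Lemma \ref{lem:net} and put $\tau^2=2\ln(4S/D)$. Let $\psi$ be a standard Gaussian vector in $\HH\cong\mathbb{R}^{2D}$. The real and imaginary parts of the numbers $\ip{\psi}{\phi_i}$ are $2S$ standard normal variables. Each exceeds $\tau$ in modulus with probability at most $e^{-\tau^2/2}=D/(4S)\le1/4$. By \v{S}id\'ak's inequality, and since $1-x\ge e^{-2x}$ on $[0,1/2]$, all of them lie in $[-\tau,\tau]$ with probability at least
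\[
\Big(1-\frac{D}{4S}\Big)^{2S}\ge e^{-D}.
\]
On the other hand, the Gaussian density is at most $(2\pi)^{-D}$ and $D!>(D/e)^D$. So for $R^2=2D/e^2$,
\[
\Pr(\|\psi\|\le R)\le\frac{1}{(2\pi)^D}\,\frac{\pi^DR^{2D}}{D!}<\Big(\frac{eR^2}{2D}\Big)^D=e^{-D}.
\]
Thus some $\psi$ satisfies both $\|\psi\|^2>2D/e^2$ and $|\ip{\psi}{\phi_i}|^2\le2\tau^2$ for all $i$. By (\ref{net}),
\[
D\lambda\le\frac{D\Lambda(\psi)}{\|\psi\|^2}\le4e^2\tau^2=8e^2\ln\frac{4S}{D}.
\]
The third inequality follows because $8e^2<60$ and $S\le40^n\deg\X$. The last one follows from (\ref{deg}) and $4\cdot40^nn!\le(160n)^n$.
\end{proof}

If we leave the vertex in a random direction instead of the best one, we obtain a statement about the whole distribution of the overlap.

\begin{theorem}\label{thm:moments}
Let $B$ have the law of $|u_1|^2$, where $u$ is uniform on the unit sphere of $\C^n$. For every unit vector $\psi$ and every nondecreasing convex function $F$ on $[0,\infty)$,
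\begin{equation}\label{convex}
\int_\X F(Q_\psi)\,d\mu\ge\E\,F\Big(\frac{1+nB}{e}\Big).
\end{equation}
In particular, for all integers $1\le k\le n$,
\begin{equation}\label{moments}
\frac{k}{2e^2}\le\min_{\|\psi\|=1}\|Q_\psi\|_k\le k .
\end{equation}
\end{theorem}

\begin{proof}
Choose $g\in G$, a unit vector $u\in\C^n$ and an angle $\theta$ independently and uniformly. The point $\phi=g\widehat\Phi(e^{i\theta}u)$ has law $\mu$, since this is so for each fixed $u$ and $\theta$. Put
\[
A_0(g)=D|\ip{\psi}{g\eta_0}|^2,\qquad A_1(g)=D\sum_{j,a}|\ip{\psi}{g\eta_{j,a}}|^2 .
\]
By (\ref{schur}), $\E A_0=1$ and $\E A_1=n$. Let $y(g)\in\C^n$ be the normalization of the vector $(\ip{\psi}{g\eta_{j,a}})_{j,a}$, or a fixed unit vector if that vector is zero. Set $B=|\sum_{j,a}u_{j,a}y_{j,a}(g)|^2$. For every fixed $g$ this variable has the law in the statement, so it is independent of $g$. Applying (\ref{circle}) to $g^{-1}\psi$ with $t=1$ gives
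\[
\E[Q_\psi(\phi)\mid g,u]\ge\frac{A_0(g)+A_1(g)B}{e}.
\]
Since $B$ is a function of $(g,u)$ and is independent of $g$, it follows that $\E[Q_\psi(\phi)\mid B]\ge(1+nB)/e$. Jensen's inequality and the monotonicity of $F$ now give (\ref{convex}).

Take $F(x)=x^k$. We have $\E B^k=\binom{n+k-1}{k}^{-1}$ and $\binom{n+k-1}{k}\le(e(n+k)/k)^k$. So for $k\le n$,
\[
\|Q_\psi\|_k\ge\frac ne\cdot\frac{k}{e(n+k)}\ge\frac{k}{2e^2}.
\]
For the upper bound, the mean of $\|Q_\psi\|_k^k$ over uniformly random unit vectors $\psi$ is $D^k\binom{D+k-1}{k}^{-1}\le k!\le k^k$.
\end{proof}

By (\ref{ideal}), this also locates the maximum of the measures defined by the toric ideal. For $k\le n$,
\begin{equation}
D_k\Big(\frac{k}{2e^2D}\Big)^k\le1-\max_{\|\psi\|=1}C_k(\psi)^2\le D_k\Big(\frac kD\Big)^k,
\end{equation}
where $D_k$ is the number of lattice points of $kP$. The lower bound improves on the one that comes from $\|Q_\psi\|_k\ge1$ when $k\ge15$.

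Next we turn to mixed states. The relative entropy of entanglement and the logarithmic generalized robustness of a density operator $\rho$ are
\[
E_R(\rho)=\min_\sigma\mathrm{Tr}\,\rho(\log_2\rho-\log_2\sigma),\qquad
E_L(\rho)=\min_{c,\sigma}\{\log_2c:\rho\le c\,\sigma\},
\]
where $\sigma$ runs over the separable density operators. We write $E_G=-\log_2\Lambda$ for the geometric measure. The duality used below is known \cite{Arveson,DFLW}, and so is the order between the three measures \cite{Hayashi}. We include the short arguments.

\begin{corollary}\label{cor:mixed}
Every unit vector is a superposition $\sum_ia_i\phi_i$ of points of $\X$ with $(\sum_i|a_i|)^2<eD/(n+1)$. For every density operator $\rho$ there is a separable $\sigma$ with
\begin{equation}
\rho\le\frac{eD}{n+1}\,\sigma .
\end{equation}
The maximum of $E_G$ over pure states and the maxima of $E_R$ and $E_L$ over all states have a common value $E_{\max}$, and
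\begin{equation}\label{emax}
\log_2\frac Dn-\log_2\big(60\ln(160n)\big)\le E_{\max}<\log_2\frac{D}{n+1}+\log_2e .
\end{equation}
\end{corollary}

\begin{proof}
The convex hull of the vectors (\ref{prod}) is compact and invariant under phases. Its support function at $\chi$ is $\sqrt{\Lambda(\chi)}\ge\sqrt\lambda\,\|\chi\|$, so it contains the ball of radius $\sqrt\lambda$. Hence for each unit vector $\psi$ there is a convex combination $\sqrt\lambda\,\psi=\sum_ib_i\phi_i$. By convexity,
\[
\lambda|\ip{\chi}{\psi}|^2\le\sum_ib_i|\ip{\chi}{\phi_i}|^2\qquad\text{for all }\chi,
\]
that is, $\lambda\ket{\psi}\bra{\psi}\le\sum_ib_i\ket{\phi_i}\bra{\phi_i}$. Mixing over the eigenvectors of $\rho$ gives $\lambda\rho\le\sigma$ with $\sigma$ separable. The first two claims now follow from Theorem \ref{thm:main}.

We have shown that $E_L\le-\log_2\lambda$, and operator monotonicity of the logarithm gives $E_R\le E_L$. For a pure state $\psi$ and a separable $\sigma$, Jensen's inequality gives
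\[
-\bra{\psi}\log_2\sigma\ket{\psi}\ge-\log_2\bra{\psi}\sigma\ket{\psi}\ge E_G(\psi).
\]
So $E_G\le E_R$ on pure states. All three maxima therefore equal $-\log_2\lambda$, and (\ref{emax}) follows from (\ref{main}).
\end{proof}

We now look at particular systems. For a pair of $d$-level systems, $P$ is a product of two simplices and $n=2d-2$. The Schmidt decomposition gives the exact value $D\lambda=d=(n+2)/2$. Our bound is
\begin{equation}
K(n,2)=\frac{n^2}{2n-1}>d-\frac34 .
\end{equation}
So the bound $K(n,p)$ is asymptotically exact in this family. Moreover, no lower bound that depends only on $n$ can improve on $(n+1)/e$ by more than a factor $e/2+o(1)$ for even $n$.

For three $d$-level systems we have $n=3d-3$, and Theorem \ref{thm:main} gives
\begin{equation}
\lambda\ge\frac{4(d-1)}{3d^3}.
\end{equation}
For large $d$ this improves the standard bound $1/d^2$ by the factor $4/3$. For three qubits the polytope is the cube, and the $W$ state is supported on the three neighbours of the vertex $000$. The vertex inequality with $t=3/2$ gives $\Lambda(W)\ge4/9$, which is the exact value. More generally, the $m$-qubit $W$ state has $\Lambda=(1-1/m)^{m-1}$ \cite{WG}, and it gives equality in (\ref{vertex}) at $t=m/(m-1)$.

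For $m$ qubits we have $n=p=m$ and $D=2^m$. Every pure state therefore satisfies
\begin{equation}\label{qubits}
\Lambda(\psi)\ge\frac{m^m}{(m+1)^{m-1}}\,2^{-m}>\frac{m+1}{e}\,2^{-m}.
\end{equation}
This is larger than $\frac{32}{9}2^{-m}$ for all $m\ge9$, and it shows that $2^m\lambda$ is unbounded. Together with the bound $2^m\lambda\le(1+o(1))\,m\ln m$ of \cite{DM1}, it gives
\begin{equation}
m-\log_2m-\log_2\ln m-o(1)\le E_{\max}<m-\log_2(m+1)+\log_2e .
\end{equation}
The complex circle in Lemma \ref{lem:vertex} is essential here. For real states and real product states, the minimum is exactly $2^{1-m}$ \cite{DFLW}.

For qubits, and more generally for distinguishable subsystems, a good separable state can be read off from the polytope. Write $\psi=\sum_v\alpha_v\ket{v}$, where $v=(v_1,\dots,v_m)$ and $0\le v_j\le n_j$. These labels are exactly the vertices of $P$. Each has $n$ neighbours $v[j,a]$, obtained by replacing $v_j$ with $a\ne v_j$. Put $\beta_v=(\sum_{j,a}|\alpha_{v[j,a]}|^2)^{1/2}$. Every amplitude is counted once at its own vertex and $n$ times as a neighbour, so
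\begin{equation}\label{count}
\sum_v\big(|\alpha_v|^2+\beta_v^2\big)=n+1 .
\end{equation}
Choose a vertex whose term is at least $(n+1)/D$. If $\beta_v=0$, the state $\ket{v}$ will do. Otherwise consider the $m+1$ product vectors
\begin{equation}
\bigotimes_{j=1}^m\Big(\ket{v_j}+\frac{\zeta}{\beta_v}\sum_{a\ne v_j}\alpha_{v[j,a]}\ket{a}\Big),\qquad\zeta^{m+1}=1 .
\end{equation}
Their squared norms are less than $e$ by (\ref{norm}). Their inner product with $\psi$ is a polynomial $\overline{\alpha_v}+\beta_v\zeta+\cdots$ of degree at most $m$. Its mean square over these roots of unity is thus at least $|\alpha_v|^2+\beta_v^2$. Hence one of the vectors, once normalized, has squared overlap greater than $(n+1)/(eD)$ with $\psi$. It is found from the amplitudes in $O(nD)$ arithmetic operations.

Finally we consider identical particles. For $p$ bosons with $N$ levels, $f(x)=\ip{\psi}{x^{\otimes p}}$ is a general homogeneous polynomial of degree $p$ on $\C^N$. By (\ref{schur}), $D\lambda$ is the minimum of $\|f\|_\infty^2/\|f\|_2^2$, where the norms are taken on the unit sphere with its probability measure. Theorem \ref{thm:main} gives
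\begin{equation}
\frac Ne<\min_{f\ne0}\frac{\|f\|_\infty^2}{\|f\|_2^2}\le60N\ln(160N)\qquad\text{for every degree }p\ge2 .
\end{equation}
So the best constant in the theorem of Ryll and Wojtaszczyk, written in this form, is $N^{1+o(1)}$. For fixed $p$ and $N\to\infty$, the bound $K(N-1,p)$ improves the lower bound of \cite{KT} by the factor $p!\,(1-1/p)^{p-1}$.

The lower bound also holds for $p$ fermions in $N>p$ modes, although the variety of Slater determinants is not toric in general. Here $n=p(N-p)$, and the chart at a basis determinant is $\Phi(w)=\bigwedge_{i=1}^p(\ket{i}+\sum_{a>p}w_{i,a}\ket{a})$. Its linear terms are, up to sign, the $n$ basis determinants that differ from it in one mode. Its squared norm is $\det(1+ww^\dagger)\le(1+\|w\|^2/p)^p$. Thus (\ref{expand}) and (\ref{norm}) hold, and so does the vertex inequality at each basis determinant. The count (\ref{count}) then shows that every state has squared overlap greater than $(p(N-p)+1)/(e\binom Np)$ with some Slater determinant.

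\section{Conclusion}

The polytope that describes the separable states also controls how far the other states can be from them. A vertex and its $n$ neighbours carry, on average, a fraction $(n+1)/D$ of any state. The torus action turns this weight into an overlap with a single separable state and loses at most a factor $e$. This determines the maximal entanglement of a general system up to an additive term of order $\log\log n$, and for $m$ qubits it identifies the second term $-\log_2m$. For the $L^k$ norms of the squared overlap with $k\le n$, the bounds agree up to a constant factor. The exact order of $2^m\lambda$ for qubits, which lies between $m$ and $m\ln m$, remains open.

\end{document}
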